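\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title{\bf The symmetric cube zero case of the Jacobian Conjecture, without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wright proved that $F=X-H$ is invertible when $H$ is homogeneous, $JH$ is
symmetric and $(JH)^3=0$. We give a proof in a few lines by writing $F$ as
the exponential of an explicit locally nilpotent derivation. The argument
works over any commutative $\mathbb Q$-algebra, needs only $(JH)^2H=0$, and
computes all iterates of $F$ along with its inverse. As a supplement we
obtain Wright's theorem on the quadratic case with $(JH)^4=0$ without
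enumerating trees.
\end{abstract}

\tableofcontents

\section{The Jacobian Conjecture}

\subsection{The Problem and Its Status}

Throughout, $K$ is a commutative $\mathbb Q$-algebra,
$K[X]=K[X_1,\ldots,X_n]$, and $D_i=\partial/\partial X_i$. Polynomial maps
are column vectors in $K[X]^n$, with $X$ the identity map. The Jacobian
matrix $JF$ has $(i,j)$ entry $D_jF_i$, and $V\cdot W$ stands for
$\sum_iV_iW_i$.

The Jacobian Conjecture predicted that $F$ has a polynomial inverse whenever
$\det JF=1$. Much of the work on it has concerned the following maps.

\begin{defi}
As in \cite{W}, we say that $F=X-H$ is of \emph{symmetric homogeneous type}
and degree $d\ge2$ if $H$ is homogeneous of degree $d$ and $JH$ is symmetric.
\end{defi}

Bass, Connell and Wright \cite{BCW} and de Bondt and van den Essen \cite{BE}
reduced the conjecture over $\mathbb C$ to such maps with $JH$ nilpotent.
In July 2026 Alp\"oge announced a counterexample to the conjecture in
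dimension three (see \cite{MY}). So nilpotence alone does not make a map of
symmetric homogeneous type invertible. A small index of nilpotence does.

\subsection{Small Indices of Nilpotence}

If $H$ is homogeneous and $(JH)^2=0$, then $F^{-1}=X+H$ \cite{BCW}. In this
case $(JH)H=0$, so $F$ is a \emph{quasi-translation}. These maps go back to
Gordan and N\"other, and they are exponentials of derivations whose square
kills $X$; see \cite[\S1]{dB}.

For $(JH)^3=0$, the power linear case is treated in \cite{YB} and, in degree
three, in \cite{ABCH}. The symmetric case is Wright's Symmetric Cube Zero
theorem \cite{W}, the subject of this note. His proof, the only one we have
found in the literature, has four steps. From the tree formula of \cite{BCW}
he derives an expansion of the formal inverse over free trees. He shows that
trees containing suitable chains contribute zero. He eliminates the star on
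four vertices by a further identity. Finally he uses Zhao's recurrence
\cite{Z} to dispose of all larger trees.

Our proof extends the argument for quasi-translations by one step: we find a
derivation whose \emph{cube} kills $X$ and whose exponential is $F$. It uses
no formal inverse, tree formula or recurrence. The whole proof consists of
the two standard facts in Section \ref{tools} and the calculation in Section
\ref{cube}. Sections \ref{quad} and \ref{ideal} are supplements.

\section{Two Formulas for Derivations}\label{tools}

For $V\in K[X]^n$ let $\delta_V=\sum_iV_iD_i$. Derivations act on vectors
componentwise, so that
$$\delta_VX=V\qquad\text{and}\qquad\delta_VW=(JW)V\,.$$

\subsection{The Gradient Formula}

If $JV$ is symmetric, then
\begin{equation}\label{grad}
\delta_VV=(JV)V=\tfrac12\nabla(V\cdot V)\,,
\end{equation}
because $\sum_iV_iD_iV_j=\sum_iV_iD_jV_i$. Note also that every gradient has
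a symmetric Jacobian matrix.

\subsection{The Exponential Formula}

The next lemma is a textbook fact about locally nilpotent derivations (see
\cite{E}). We recall its proof.

\begin{lemma}[Exponential Formula]\label{exp}
Let $\delta$ be a $K$-derivation of $K[X]$ with $\delta^3X=0$. Then the maps
$$E_t=X+t\,\delta X+\tfrac12t^2\,\delta^2X\qquad(t\in K)$$
satisfy $E_s\circ E_t=E_{s+t}$.
\end{lemma}

\begin{proof}
By the Leibniz rule, every polynomial is killed by a power of $\delta$, and
$e^{t\delta}=\sum_m t^m\delta^m/m!$ is a $K$-algebra endomorphism of $K[X]$.
It sends $X$ to $E_t$, so it is the substitution of $E_t$ for $X$. Hence
$E_s\circ E_t=e^{t\delta}e^{s\delta}X=e^{(s+t)\delta}X=E_{s+t}$.
\end{proof}

\section{Consequences}

\subsection{The Symmetric $JH^3=0$ Case}\label{cube}

\begin{theo}[Cube Zero Theorem]\label{main}
Let $F=X-H$ be of symmetric homogeneous type and degree $d$, and put
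$U=(JH)H$. Suppose that $(JH)^3=0$, or merely that $(JH)^2H=0$. Then $F$ is
invertible and
$$F^{-1}=X+H+U\,,$$
so that $\deg F^{-1}\le2d-1$ for every $n$. More generally, the $k$-th iterate
of $F$ is
$$F^{k}=X-kH+\tfrac12k(k-1)\,U\qquad(k\in\mathbb Z)\,.$$
\end{theo}

\noindent The maps $H$ and $U$ are homogeneous of degrees $d$ and $2d-1$.
They are therefore the summands called $N^{(1)}$ and $N^{(2)}$ in \cite{W},
and the theorem contains Wright's statement $F^{-1}=X+N^{(1)}+N^{(2)}$.

\begin{proof}
Write $A=JH$. Euler's formula gives $H=\frac1dAX$, so
$AU=A^2H=\frac1dA^3X$ vanishes under either hypothesis. Since $A$ is
symmetric,
\begin{equation}\label{orth}
H\cdot U=\tfrac1d\,X\cdot AU=0\,,\qquad U\cdot U=H\cdot AU=0\,.
\end{equation}
Now put
$$V=H+\tfrac12U\qquad\text{and}\qquad\delta=\delta_V\,.$$
By \eqref{orth} we have $V\cdot V=H\cdot H$. By \eqref{grad},
$U=\frac12\nabla(H\cdot H)$ is a gradient, so $JV$ is symmetric and
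\eqref{grad} applies to $V$ as well. Thus
$$\delta V=\tfrac12\nabla(V\cdot V)=\tfrac12\nabla(H\cdot H)=U\,,
\qquad\delta H=AH+\tfrac12AU=U\,.$$
Subtracting gives $\delta U=0$. So $\delta X=V$, $\delta^2X=U$ and
$\delta^3X=0$, and by Lemma \ref{exp} the maps
$$E_t=X+tH+\tfrac12t(t+1)\,U$$
satisfy $E_s\circ E_t=E_{s+t}$. Since $E_0=X$ and $E_{-1}=F$, we conclude that
$F^{-1}=E_1$ and $F^k=E_{-k}$.
\end{proof}

\begin{rema}
The two products in \eqref{orth} are the polynomials that Wright attaches to
the chains on three and four vertices, and he too makes them vanish by
Euler's formula. One can shorten his argument by inserting \eqref{orth}
directly into Zhao's recurrence, but that route still rests on the formal
inverse and on Zhao's theorem. The new ingredient here is the use of the
vector $V$, whose derivation takes the place of both. Up to sign, $\delta$ is
the formal logarithm, or D-log, of $F$ studied by Wright and Zhao \cite{WZ}.
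In general that is an infinite series; here it has two terms.
\end{rema}

\begin{rema}
Homogeneity served only to obtain $AU=0$ and $H\cdot U=0$. The formulas for
$F^{-1}$ and $F^k$ hold for every polynomial map $H$ with symmetric Jacobian
matrix that satisfies these two equations.
\end{rema}

\begin{rema}
The degree bound is attained. Over $\mathbb C$ let $u=X_1+iX_2$ and
$H=\nabla(u^dX_3)$. The columns of $JH$ lie in the span of $v=(1,i,0)$ and
$w=(0,0,1)$, and $(JH)w=du^{d-1}v$, $(JH)v=0$. Hence $(JH)^3=0$, while
$U=du^{2d-1}v\ne0$. Symmetry is also needed for the bound: for
$H=(X_2^d,X_3^d,0)$ we have $(JH)^3=0$, but $F^{-1}$ has degree $d^2$.
\end{rema}

\subsection{The Quadratic Symmetric $JH^4=0$ Case}\label{quad}

Wright also bounds the degree of the inverse when $d=2$ and $(JH)^4=0$, by
going through the $43$ free trees with five to eight vertices. Orthogonality
relations like \eqref{orth} can replace this enumeration. (We do not address
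the cubic case with $(JH)^4=0$, which is settled in \cite{W} by computer.)

We encode a quadratic map as a commutative algebra, a device associated with
Yagzhev (see \cite{BBRY}). Let $H$ be quadratic homogeneous with $JH$
symmetric. The constants $h_{ijk}=\frac12D_jD_kH_i$ are symmetric in all
three indices. Define a product on $K[X]^n$ by
$(u*v)_i=\sum_{j,k}h_{ijk}u_jv_k$. It is commutative, $K$-derivations obey
the Leibniz rule for it, and
\begin{equation}\label{sym}
(u*v)\cdot w\quad\text{is symmetric in }u,v,w\,.
\end{equation}
Moreover $H=X*X$ and $(JH)u=2X*u$. Put
$$a=X*X,\quad b=X*a,\quad c=X*b,\quad e=a*a,\quad f=X*e\,.$$
Then $(JH)^3H=8X*c$, and for every $u\in K[X]^n$,
\begin{equation}\label{rules}
\delta_ua=2X*u\,,\qquad\delta_ub=u*a+2X*(X*u)\,.
\end{equation}

\begin{theo}[Quadratic Case]\label{quadthm}
Let $F=X-H$ be of symmetric homogeneous type and degree $2$. Suppose that
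$(JH)^4=0$, or merely that $(JH)^3H=0$. Then $F$ is invertible and
$$F^{-1}=X+a+2b+(4c+e)+2f\,,$$
so that $\deg F^{-1}\le5$.
\end{theo}

The proof uses the following criterion, which is one direction of
\cite[Theorem 2.4]{Z}, and Proposition \ref{iso} below.

\begin{lemma}[Zhao's Criterion]\label{zhao}
Suppose $H$ has no terms of degree less than $2$, and $N\in K[X,t]^n$ satisfies
$N(X,0)=H$ and $\partial_tN=(JN)N$, the Jacobian being taken with respect to
$X$. Then $G=X+N(X,1)$ is the inverse of $F=X-H$.
\end{lemma}

\begin{proof}
Let $Y=X-tH$ and $W=N(Y,t)-H$. The chain rule gives
$\partial_tW=(JN)(Y,t)\,W$. Now $t$ divides $W$, and this equation shows that
if $t^k$ divides $W$, with $k\ge1$, then so does $t^{k+1}$. Hence $W=0$, and
setting $t=1$ gives $G\circ F=X$. Substitution of $F$ preserves the lowest
homogeneous part of a polynomial, so it is injective. Thus
$F\circ G\circ F=F$ implies $F\circ G=X$.
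\end{proof}

\begin{proof}[Proof of Theorem \ref{quadthm}]
By Euler's formula, either hypothesis gives $X*c=0$. Set
$$N=a+2tb+t^2(4c+e)+2t^3f\,.$$
From \eqref{sym} and \eqref{rules} we get
$$\nabla(X\cdot a)=3a,\quad\nabla(a\cdot a)=4b,\quad
\nabla(a\cdot b)=4c+e,\quad\nabla(a\cdot e)=6f\,.$$
So $N$ is a gradient. By Proposition \ref{iso},
$N\cdot N=a\cdot a+4t\,a\cdot b+2t^2\,a\cdot e$. Formula \eqref{grad} now yields
$$(JN)N=2b+2t(4c+e)+6t^2f=\partial_tN\,,$$
and Lemma \ref{zhao} applies.
\end{proof}

\begin{propo}\label{iso}
If $X*c=0$, then $a\cdot c=a\cdot f=0$, and $u\cdot v=0$ for all
$u,v\in\{b,c,e,f\}$.
\end{propo}

\begin{proof}
We use \eqref{sym} and \eqref{rules} freely. For every $u$ we have
$c\cdot(X*u)=u\cdot(X*c)=0$, so $c$ is orthogonal to $a,b,c,f$. In particular
$b\cdot b=a\cdot c=0$. Applying $\delta_u$ to $b\cdot b=0$ gives
$$0=b\cdot\delta_ub=u\cdot(a*b)+2c\cdot(X*u)=u\cdot(a*b)$$
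for every $u$. Hence $a*b=0$, and so $a\cdot f=b\cdot e=a\cdot(a*b)=0$.

The derivation $\delta_a$ acts by
$$\delta_ab=e+2c,\qquad\delta_ac=a*b+X*(e+2c)=f,\qquad\delta_ae=4a*b=0\,.$$
Applied to $X*c=0$ it gives $a*c+X*f=0$. The dot product of this equation with
$a$ is $c\cdot e+b\cdot f=0$. But $b\cdot f=c\cdot e$, so both terms vanish.
Applying $\delta_a$ to $b\cdot e=0$ and to $c\cdot e=0$ then gives $e\cdot e=0$
and $e\cdot f=0$.

Finally, $\delta_ca=0$ and $\delta_cb=a*c$, so applying $\delta_c$ to $a*b=0$
gives $a*(a*c)=0$. Therefore
$$f\cdot f=e\cdot(X*f)=-e\cdot(a*c)=-a\cdot\big(a*(a*c)\big)=0\,.\qedhere$$
\end{proof}

\subsection{Ideal Membership}\label{ideal}

Since $K$ was arbitrary, the corresponding ideal membership theorems of
\cite{W} follow by the same passage to a quotient ring as there. Let $P$ be
the generic form of degree $d+1$ in $n$ variables, $\mathcal R$ the polynomial
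ring over $\mathbb Q$ in its coefficients, and $H=\nabla P$. Write the formal
inverse of $X-H$ as $X+\sum_{m\ge1}N^{(m)}$, with $N^{(m)}$ homogeneous of
degree $m(d-1)+1$.

\begin{theo}
For $m\ge3$, the coefficients of $N^{(m)}$ lie in the ideal of $\mathcal R$
generated by the coefficients of $(JH)^2H$. If $d=2$ and $m\ge5$, they lie in
the ideal generated by the coefficients of $(JH)^3H$.
\end{theo}

\begin{proof}
Let $\mathcal I$ be the ideal in question. The formal inverse is unique, so its
formation commutes with reduction modulo $\mathcal I$. Apply Theorem
\ref{main} or Theorem \ref{quadthm} with $K=\mathcal R/\mathcal I$.
\end{proof}

\noindent By Euler's formula, these ideals are contained in the ones used in
\cite{W}, which are generated by the coefficients of $(JH)^3$ and $(JH)^4$.
The same formula transfers the conclusion from $N^{(m)}$ to its homogeneous
potential, for which Wright states it.

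\end{document}
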